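# Large $n$ Limit of Amplify-and-Forward MIMO Relay Channels with Optimal Relay Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two arrays with on the order of $n$ antennas communicate through $K$ single-antenna amplify-and-forward relays in i.i.d. Rayleigh fading. The relay gains are chosen to maximize the mutual information of each channel realization. We determine the large array limit of this maximum for every SNR, every antenna ratio and every ratio $K/n^2$. This is the scale on which gain allocation changes the rate per antenna. The limit is a variational formula of Parisi type over singular value distributions. The proof does not use the replica trick. It expands the determinant into Schur polynomials and shows, through Hörmander's $L^2$ estimate, that no single term has a first-order phase transition.

## I. Introduction

A cluster of amplify-and-forward (AF) relays can connect two antenna arrays that have no direct link [4]. A single-antenna relay can only multiply its signal by a complex gain, so the forwarding matrix is diagonal. The basic question is how much information the channel carries when these gains are matched to the fading.

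Two neighboring problems are well understood. For a forwarding matrix that does not depend on the fading, Wagner, Rankov and Wittneben [1] obtained the mean, variance and Gaussian limit of the mutual information by the replica method. Zhuang et al. [2] later gave proofs. Matrices that depend on the channel realization are explicitly outside the scope of [1]. For a single relay with an unconstrained forwarding matrix, the channel-dependent optimum follows from singular value decompositions [3].

Neither approach covers optimized diagonal matrices. For these, scaling laws have been derived from specific schemes such as matched filtering [5]–[7]. The related problem for reconfigurable surfaces is usually treated by local search [8]. The objective is not concave, and to our knowledge its global maximum has not been evaluated when the number of gains is comparable to the number of entries of the end-to-end channel.

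In statistical mechanics such a problem is called a spherical perceptron. Parisi formulas for perceptrons were proved recently for energies that are sums over independent patterns [9], [10]. The log-determinant is not such a sum. We use several ideas from that field: Guerra's nested averages [11], the cavity step [12], an auxiliary hierarchical field [13] and adaptive interpolation [14]. The step that makes them work here is a variant of Berndtsson's complex Prékopa theorem [15], [16], proved in the manner of [17].

The contributions are the following.

- We find the exact limit of the maximal mutual information per antenna for $K\sim\kappa n^2$ and every $\kappa>0$.
- We show that the maximum has bounded variance, so the same formula gives the outage rate.
- We give a method for spherical models whose energy is neither separable nor concave. It needs neither the Ghirlanda–Guerra identities nor ultrametricity.

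## II. The Channel and its Mutual Information

Source and destination have $n_{\rm s}$ and $n_{\rm d}$ antennas. The hop matrices $H_1\in\mathbb C^{K\times n_{\rm s}}$ and $H_2\in\mathbb C^{n_{\rm d}\times K}$ have independent $\mathcal{CN}(0,1)$ entries. The destination knows the channel and receives

$$y=H_2F_{\rm r}H_1s+H_2F_{\rm r}z_{\rm r}+z_{\rm d}.$$

The input $s$ is Gaussian with covariance $(\rho/n_{\rm s})I$, and both noise vectors are standard complex Gaussian. With the normalization of [1], the forwarding matrix is

$$F_{\rm r}=\sqrt\alpha\,{\rm diag}(\sigma),\qquad |\sigma|=1,\qquad \max_iK|\sigma_i|^2\le\Gamma_n. \tag{1}$$

Here $\alpha$ is the power gain and $\Gamma_n$ limits the peak-to-average ratio across relays. Writing $Z=H_2\,{\rm diag}(\sigma)$, the mutual information is

$$I(\sigma)=\ln\det\Big(I+\alpha ZZ^H+\frac{\alpha\rho}{n_{\rm s}}ZH_1H_1^HZ^H\Big)-\ln\det(I+\alpha ZZ^H).$$

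We study $I^\star=\max I(\sigma)$, the maximum being taken over (1) for each realization.

Put $n=\min(n_{\rm s},n_{\rm d})$, $m=\max(n_{\rm s},n_{\rm d})$ and $N=mn$. We fix $\alpha,\rho>0$ and let $n\to\infty$ with

$$\frac mn\to r,\qquad \frac K{n^2}\to\kappa\in(0,\infty),\qquad \frac{\alpha\rho\,n}{(1+\alpha)n_{\rm s}}\to\gamma,\qquad \Gamma_n\to\infty,\qquad \frac{\Gamma_n}n\to0 .$$

The last condition says that no relay takes a share of order $1/n$ of the total gain. The average share is of order $1/n^2$.

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm and $W_1,W_2$ for the Wasserstein distances. For $x\in\mathbb C^{m\times n}\cong\mathbb C^N$, let $\mu_x$ be the empirical law of the $n$ singular values of $x/\sqrt n$, and set

$$F(\mu)=\int\ln(1+\gamma t^2)\,\mu(dt),\qquad f(x)=nF(\mu_x)=\ln\det\Big(I+\frac\gamma nx^Hx\Big).$$

## III. Results

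Let $\mathcal P$ be the set of laws on $[0,\infty)$ with finite second moment. For $\mu,\mu'\in\mathcal P$ and $\Delta>0$, define the spherical integral

$$D_\Delta(\mu,\mu')=-\lim\frac1{n^2}\ln\iint e^{-|x-Ux'V|^2/\Delta}\,dU\,dV, \tag{2}$$

where $U,V$ are Haar unitary and $\mu_x\to\mu$, $\mu_{x'}\to\mu'$ in $W_2$. Guionnet and Huang [18] evaluated this limit; see Appendix A. Define also

$$\chi(\mu)=\iint\ln|s^2-t^2|\,\mu(ds)\mu(dt)+(r-1)\int\ln t^2\,\mu(dt)+\frac{3r-r^2\ln r+(r-1)^2\ln(r-1)}2,$$

$$J_\Delta(\mu,\mu')=D_\Delta(\mu,\mu')+r\ln\Delta-\chi(\mu').$$

Terms with a factor $r-1$ are omitted when $r=1$. The function $J_\Delta$ is the large deviation cost of passing from spectrum $\mu$ to spectrum $\mu'$ by adding Gaussian noise of variance $\Delta$.

Let $\mathcal Q_k$ be the set of sequences $0=q_0\le\dots\le q_{k-1}<q_k=1$. Write

$$\zeta_j=j/k,\qquad \Delta_j=q_j-q_{j-1},\qquad \ell_j=\sum_{i>j}\zeta_i\Delta_i .$$

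The Crisanti–Sommers entropy [19] is

$$S(q)=\sum_{j=1}^{k-1}\frac1{\zeta_j}\ln\frac{\ell_{j-1}}{\ell_j}+\ln\ell_{k-1}.$$

For strictly increasing $q$, put

$$\mathcal J_q(\mu)=\inf\Big\{\sum_{j=1}^k\frac{J_{\Delta_j}(\mu_{j-1},\mu_j)}{\zeta_j}:\ \mu_j\in\mathcal P,\ \mu_0=\delta_0,\ \mu_k=\mu\Big\}.$$

Finally, let

$$\Sigma_\kappa(\mu)=\inf_{k,\,q}\big[\kappa S(q)-\mathcal J_q(\mu)\big],$$

where the infimum runs over all $k\ge1$ and all strictly increasing $q\in\mathcal Q_k$.

**Theorem 1.** For all $r\ge1$, $\gamma>0$ and $\kappa>0$:

- The mean of the maximal mutual information satisfies
$$\lim_{n\to\infty}\frac{\mathsf E[I^\star]}n=\mathcal C(\kappa):=\sup\Big\{\int\ln(1+\gamma t^2)\,\mu(dt):\ \mu\in\mathcal P,\ \Sigma_\kappa(\mu)>-\infty\Big\}. \tag{3}$$
- The variance of $I^\star$ is $\mathcal O(1)$. Hence the rate at any fixed outage probability in $(0,1)$ is $n\,\mathcal C(\kappa)+o(n)$.

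## IV. Mathematical Tools

The proof runs as follows. We replace the channel by a Gaussian model and add an auxiliary field. We then add relays one at a time, adjusting the field so that each increment of the free energy can be computed. Once there are far more than $n^2$ relays, the free energy is a Gaussian integral.

### A. Nested Generating Functions

Let $Y$ be a function of independent blocks $\omega_0,\dots,\omega_k$. Set

$$Y_k=Y,\qquad Y_{j-1}=\zeta_j^{-1}\ln\mathsf E_{\omega_j}e^{\zeta_jY_j},\qquad \mathcal TY=\mathsf EY_0 .$$

The functional $\mathcal T$ is monotone, convex and additive over independent systems. The *tilted law* has density

$$\prod_{j=1}^ke^{\zeta_j(Y_j-Y_{j-1})}=\exp\Big(Y-\frac1k\sum_{j=0}^{k-1}Y_j\Big). \tag{4}$$

We write $\tilde{\mathsf E}$ for its expectation and $\tilde{\mathsf E}_j$ for the conditional expectation given $\omega_0,\dots,\omega_j$. Differentiating the recursion gives

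$$\partial_t\mathcal T(Y+tX)\big|_0=\tilde{\mathsf E}X,\qquad \partial_t^2\mathcal T(Y+tX)\big|_0=\sum_{j=1}^k\zeta_j\tilde{\mathsf E}(\tilde{\mathsf E}_jX-\tilde{\mathsf E}_{j-1}X)^2. \tag{5}$$

Suppose that $Y$ depends on standard complex Gaussian blocks $g_j$ only through $w=\sum\sqrt{P_j}g_j$, and is $\Lambda$-Lipschitz in $w$. Then the tilted $w$ can be coupled with an untilted copy $w^0$ so that

$$|w-w^0|\le\tfrac\Lambda2\sum_j\zeta_jP_j. \tag{6}$$

To see this, drive the Langevin diffusions of $e^{-|g|^2+\zeta_jY_j}$ and $e^{-|g|^2}$ by the same noise. Their stationary solutions stay within $\Lambda\zeta_j\sqrt{P_j}/2$ of each other.

For $U$ defined on $\mathbb C^d$ and standard complex Gaussian blocks $z_1,\dots,z_k$, put

$$V_q(U)=\mathcal T\,U\Big(\sum_{j=1}^k\sqrt{\Delta_j}z_j\Big).$$

### B. Integral Identities

For $1\le j<k$, define

$$p_j(q)=\frac{\Delta_j}{\ell_{j-1}\ell_j},\qquad T_j(q)=1-\frac1k\sum_{i=j}^{k-1}q_i\in[0,1].$$

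**Lemma 1.** Let $q,q'\in\mathcal Q_k$ and $p=p(q)$.

(a) $S(q)+p\cdot T(q)\le S(q')+p\cdot T(q')$.

(b) We have $\sum p_j\le\Delta_k^{-2}$, $\sum\zeta_jp_j\le\Delta_k^{-1}$ and $1+p\cdot T(q)=\Delta_k^{-1}$. Every positive vector equals $p(q)$ for some $q$.

(c) With $w=\sum_{j<k}\sqrt{p_j}g_j\in\mathbb C^d$,

$$\mathcal T\ln\int_{\mathbb C^d}e^{U(s)-|s|^2/\Delta_k+2\Re w^Hs}\,\frac{ds}{\pi^d}=dS(q)+V_q(U).$$

*Proof.* Let $\ell(t)=1-\frac1k\sum_{i=0}^{k-1}\max(t,q_i)$. Then $\ell(q_j)=\ell_j$, and

$$S=\int_0^1\Big(\frac1{\ell(t)}-\frac1{1-t}\Big)dt,\qquad p_j=\int_{q_{j-1}}^{q_j}\frac{dt}{\ell(t)^2}.$$

(a) We get $\partial S/\partial q_i=\frac1k\sum_{j\le i}p_j$, so $q$ is a critical point of $S+p\cdot T$. It remains to show that $S$ is convex. With $c_j=\zeta_j^{-1}-\zeta_{j+1}^{-1}$ for $1\le j<k$,

$$S=k\ln\ell_0-\sum c_j\ln\ell_j,\qquad k\ell_0=1+\sum c_j\ell_j,\qquad \sum c_j=k-1.$$

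The Hessian form in $(\ell_1,\dots,\ell_{k-1})$ is $\sum c_jv_j^2/\ell_j^2-(\sum c_jv_j)^2/(k\ell_0^2)$. It is nonnegative by Cauchy–Schwarz, because $\ell_j\le\ell_0$.

(b) The two bounds follow from $\ell_j\ge\ell_{k-1}=\Delta_k$ and $\zeta_jp_j=\ell_j^{-1}-\ell_{j-1}^{-1}$. On the $j$th interval $T_j=\ell-t\ell'$, so $p\cdot T=q_{k-1}/\ell_{k-1}$.

Given a positive vector $p$, choose $\ell_{k-1}^{-1}>\sum\zeta_jp_j$. Set $\ell_{j-1}^{-1}=\ell_j^{-1}-\zeta_jp_j$, $\Delta_j=p_j\ell_{j-1}\ell_j$ and $\Delta_k=\ell_{k-1}$. As $\ell_{k-1}$ varies, $\sum\Delta_j$ takes every positive value, including $1$.

(c) Let $w_j$ be the partial sums of $w$, and let $V_j$ be the functions in the recursion for $V_q(U)$. Completing the square gives, for $j=k-1$,

$$Y_j=\ell_j|w_j|^2+V_j(\ell_jw_j)+\text{const},$$

with constant $d\ln\ell_{k-1}$. This form is preserved by the recursion. Indeed $1-\zeta_j\ell_jp_j=\ell_j/\ell_{j-1}$, so under the weight $e^{\zeta_j\ell_j|w_j|^2}$ the vector $\ell_jw_j$ is Gaussian with mean $\ell_{j-1}w_{j-1}$ and variance $\Delta_j$. The step adds $(d/\zeta_j)\ln(\ell_{j-1}/\ell_j)$ to the constant. ∎

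### C. Plurisubharmonic Functions and Schur Polynomials

A function of complex and real variables is called plurisubharmonic (psh) if it becomes so when each real variable is read as the real part of a complex one. The logarithm of an integral of exponentials of psh functions is psh. We use three published results.

- *Complex Prékopa theorem* [15]. If $\varphi(z,t)$ is psh and $t$ ranges over a real vector space, then $-\ln\int e^{-\varphi}dt$ is psh in $z$.
- *Hörmander's estimate* [20]. Let $\varphi$ be smooth and strictly psh on $\mathbb C^d$. Let $u\in L^2(e^{-\varphi})$ be smooth and orthogonal to all entire functions in that space. Then $\int|u|^2e^{-\varphi}\le\int|\bar\partial u|_\varphi^2e^{-\varphi}$, where $|\cdot|_\varphi$ is defined by the inverse complex Hessian of $\varphi$.
- *Cauchy decomposition* [21]. Under ${\rm U}(m)\times{\rm U}(n)$, the holomorphic polynomials on $\mathbb C^{m\times n}$ split into pairwise inequivalent irreducible spaces $\mathcal V_\lambda$, indexed by partitions. The Schur polynomial satisfies $s_\lambda(x^Hx)=\sum_a|f_a(x)|^2$, where the $f_a$ have degree $|\lambda|$ and form an orthonormal basis of $\mathcal V_\lambda$ for an invariant inner product. It is nondecreasing in each singular value. For a positive integer $\nu$,
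$$e^{\nu f(x)}=\sum_\lambda c_\lambda s_\lambda(x^Hx),\qquad c_\lambda\ge0, \tag{7}$$
with at most $2^{n+\nu}$ terms, each having $|\lambda|\le n\nu$.

### D. Large Deviations and Gaussian Equivalence

The next two lemmas are proved in the appendices.

**Lemma 2.** Let $q$ be strictly increasing and $\mu\in\mathcal P$.

(a) For $U_\Lambda(x)=-\Lambda n^2\min(W_1(\mu_x,\mu),1)$,
$$\lim_{\Lambda\to\infty}\limsup_n n^{-2}V_q(U_\Lambda)\le-\mathcal J_q(\mu).$$

(b) If $q^{(n)}\to q$ and $\delta>0$, then
$$\liminf_n n^{-2}V_{q^{(n)}}\big(\ln1\{W_2(\mu_x,\mu)<\delta\}\big)\ge-\mathcal J_q(\mu).$$

**Lemma 3.** Let $A\in\mathbb C^{N\times K}$ have independent $\mathcal{CN}(0,1)$ entries. Then

$$\mathsf E[I^\star]=\mathsf E\max_{|\sigma|=1}f(A\sigma)+o(n),\qquad \mathsf{Var}[I^\star]=\mathcal O(1).$$

## V. Proof

By Lemma 3, it suffices to show that $n^{-1}\mathsf E\max f(A\sigma)\to\mathcal C(\kappa)$.

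### A. Enlarging the Model

We use two kinds of potential $U$ on $\mathbb C^N$.

- A *Schur potential* is $U=\ln(c\,s_\lambda(x^Hx))$ with $c>0$ and $|\lambda|\le Cn^2$.
- A *Lipschitz potential* is smooth and depends only on the singular values. It satisfies $|U|\le Cn^2$ and $|\nabla U|\le Cn$, and $U+C|x|^2$ is convex.

Constants $C$ may depend on these bounds and on the target spectrum $\mu$. They do not depend on $n$, on $k$ or on the integer $L$ introduced below.

For $d\ge K$, let the blocks be a Gaussian matrix $\omega_0=A\in\mathbb C^{N\times d}$, Gaussian vectors $\omega_j=g_j\in\mathbb C^d$ for $0<j<k$, and a uniform unit vector $\omega_k=\sigma\in\mathbb C^d$. For $P=(P_1,\dots,P_{k-1})$, put

$$w=\sum_j\sqrt{P_j}g_j,\qquad H(\sigma)=U(A\sigma)+2\Re w^H\sigma,\qquad \Phi_d(P)=\mathcal TH .$$

In particular $\Phi_K(0)=\mathsf E\ln\int e^{U(A\sigma)}d\sigma$.

Let $\bar\sigma_j=\tilde{\mathsf E}_j\sigma$ and $h_j=\Re g_j^H\sigma$. Phase symmetry gives $\bar\sigma_0=0$. Gaussian integration by parts in $g_j$ against (4) gives

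$$\tilde{\mathsf E}_{j-1}h_j=\sqrt{P_j}\Big(1-\frac1k\sum_{i=j}^{k-1}\tilde{\mathsf E}_{j-1}|\bar\sigma_i|^2\Big). \tag{8}$$

Let $\mathcal G$ be the trivial $\sigma$-field for Schur potentials, and the one generated by $A$ for Lipschitz potentials. The *overlap sequence* is $q_j=\tilde{\mathsf E}[\,|\bar\sigma_j|^2\mid\mathcal G]$. By (5) and (8),

$$\partial\Phi_d/\partial P_j=\mathsf E\,T_j(q)\in[0,1]. \tag{9}$$

### B. Excluding First-Order Transitions

**Lemma 4.** For a Schur potential and all $d,k,P,j$, the tilted variance of $h_j$ is at most $1/2$.

*Proof.* By unitary invariance in $\mathbb C^d$, the conditional law of $h_j$ given $\sigma$ does not depend on $\sigma$. Take $\sigma$ to be the first basis vector. Write $A=(x,A')$, and let $t=h_j$, which is now one real coordinate of $g_j$. By (4), the density of $(A,g)$ is proportional to

$$\sum_a|f_a(x)|^2\exp\big(-|A|^2-|g|^2+2\Re w^H\sigma-W\big),\qquad W=\frac1k\sum_{i<k}Y_i .$$

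Replace $Y_{k-1}$ by $\ln(\eta+\int e^H)$ in the recursion that defines $W$. Then $W$ is smooth, bounded below and psh in $(A,g)$, with $g$ regarded as real variables. Its first and second derivatives in $g$ are bounded. As $\eta\downarrow0$ the modified densities increase to the original one, so it suffices to treat $\eta>0$.

Integrate out all coordinates of $g$ except $t$. The density becomes $\sum_a|f_a(x)|^2e^{-\varphi(A,t)}$, and the complex Prékopa theorem shows that $\varphi-|A|^2-t^2$ is psh. The function $\varphi$ is invariant under $A'\mapsto e^{i\theta}A'$. It is also invariant under ${\rm U}(m)\times{\rm U}(n)$ acting on all columns of $A$ at once.

Fix $t$. Write $[\cdot]$ for the conditional mean over $A$, and let $v=\varphi_t-[\varphi_t]$, where subscripts denote derivatives. We claim that each $vf_a$ is orthogonal to every entire function $\psi\in L^2(e^{-\varphi})$.

Averaging over the phase of $A'$ replaces $\psi$ by $\psi(x,0)$. Since $ve^{-\varphi}$ is invariant, only the component of $\psi(x,0)$ in $\mathcal V_\lambda$ contributes. On $\mathcal V_\lambda$, the Hermitian form $\int v\psi_1\bar\psi_2e^{-\varphi}$ is invariant, so by Schur's lemma it is a multiple of the inner product. Its trace is proportional to $[v]=0$. This proves the claim.

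Apply Hörmander's estimate to $vf_a$ and sum over $a$:

$$[v^2]\le\big[|\bar\partial_A\varphi_t|_\varphi^2\big]\le[\varphi_{tt}]-2 .$$

The second inequality is the Schur complement condition for $\varphi-t^2$ to be psh. The log-density of $t$ therefore has second derivative $[v^2]-[\varphi_{tt}]\le-2$. Such a density has variance at most $1/2$. ∎

### C. Identifying the Overlaps

Let $\tilde{\mathsf E}^{(j)}$ refer to two copies $\sigma,\sigma'$ of the tilted system that share $\omega_0,\dots,\omega_j$ and are conditionally independent afterwards.

**Lemma 5.** For either kind of potential,

$$\mathcal R:=\frac1k\sum_{j=0}^{k-1}\tilde{\mathsf E}^{(j)}|\sigma^H\sigma'-q_j|\le\frac4{\sqrt k}+4k\max_j\Big(\frac{1+\tilde{\mathsf E}\,\mathsf{Var}(h_j\mid\mathcal G)}{P_j}\Big)^{1/2}.$$

*Proof.* Call the maximum on the right $\theta$. Let $D_j=\tilde{\mathsf E}_{j-1}|\bar\sigma_j-\bar\sigma_{j-1}|^2$, whose mean given $\mathcal G$ is $\Delta_j$. Reading $h_k/\sqrt{P_k}$ as $1$, equation (8) gives, for $j<k$,

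$$|\bar\sigma_{j-1}|^2+D_j=\tilde{\mathsf E}_{j-1}|\bar\sigma_j|^2=k\,\tilde{\mathsf E}_{j-1}\Big(\frac{h_{j+1}}{\sqrt{P_{j+1}}}-\frac{h_j}{\sqrt{P_j}}\Big).$$

For $j=k$ the left side equals $1$. Hence

$$\tilde{\mathsf E}\big||\bar\sigma_{j-1}|^2-q_{j-1}\big|\le2\mathsf E\Delta_j+2k\theta. \tag{10}$$

Let $C_j$ be the covariance matrix of $\sigma$ given $\omega_0,\dots,\omega_j$. Let $M_j$ be the complex Hessian of $Y_j$ with respect to a shift of $w$. Differentiating the recursion as in (5) shows that $M_j\succeq C_j/k$.

The conditional density of $g_j$ is proportional to $e^{-|g_j|^2+\zeta_jY_j}$. Its Fisher information matrix $I-\zeta_jP_j\tilde{\mathsf E}_{j-1}M_j$ is positive semidefinite. Thus $\|\tilde{\mathsf E}_{j-1}C_j\|\le k^2/P_j$, and

$$\|C_{j-1}\|\le D_j+k^2\theta^2 .$$

This bound is trivial for $j=k$.

Given the shared blocks, $\sigma^H\sigma'$ has mean $|\bar\sigma_j|^2$ and variance ${\rm Tr}\,C_j^2+2\bar\sigma_j^HC_j\bar\sigma_j\le3\|C_j\|$. Combine this with (10), average over $j$ and use $\sum\Delta_j=1$. ∎

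### D. Removing One Relay

For $b\ge1$, call $H$ *$b$-regular* if $H+bd|\sigma|^2$ is psh and

$$H(t\sigma)\ge H(\sigma)-bd(1-t)\qquad\text{for }|\sigma|=1,\ \tfrac12\le t\le1 .$$

Both kinds of potential give a $b$-regular $H$ with $b=C(1+\|A\|^2/d+|w|/d)$. By (6),

$$\tilde{\mathsf E}b^3\le CB^3,\qquad B^2:=1+\frac1d\sum P_j+\Big(\frac1d\sum\zeta_jP_j\Big)^2. \tag{11}$$

Let $\langle\cdot\rangle$ be the average over the unit sphere with weight $e^H$, and let $u$ be an independent uniform unit vector. Let $G(u)$ be the mean of $e^H$ over the unit sphere of $u^\perp$, divided by its mean over the whole sphere. A smoothed version is

$$G_\Lambda(u)=\frac{\langle e^{-\Lambda d|u^H\sigma|^2}\rangle}{\int e^{-\Lambda d|u^H\sigma|^2}d\sigma}.$$

Both have mean $1$ over $u$.

**Lemma 6.** For $d\ge5$ and $b$-regular $H$,

$$\|\langle\sigma\sigma^H\rangle\|\le1-\frac1{6b},\qquad \mathsf E_u|G-G_\Lambda|\le\frac{4b}\Lambda,\qquad \mathsf E_u(\ln G)^2\le Cb^3 .$$

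*Proof.* The function $\ln(e^H+\eta)$ is also $b$-regular. By Fatou's lemma we may therefore assume that $H$ is smooth.

*First bound.* Let $\mathcal L$ be the spherical Laplacian with the direction $i\sigma$ omitted, and let $\nabla$ be the corresponding gradient. Then $\mathcal LH$ is the Euclidean Laplacian of $H$ along $\sigma^\perp$, minus $2d-2$ times the radial derivative. Hence

$$\langle|\nabla H|^2\rangle=-\langle\mathcal LH\rangle\le6bd^2 .$$

For $\psi=|v^H\sigma|^2$ with $|v|=1$, we have $\mathcal L\psi=4-4d\psi$ and $|\nabla\psi|^2=4\psi(1-\psi)$. Therefore

$$4(d\langle\psi\rangle-1)=\langle\nabla\psi\cdot\nabla H\rangle\le2d\sqrt{6b(1-\langle\psi\rangle)}.$$

If $\langle\psi\rangle\ge3/4$, the left side is at least $2d$. So in all cases $1-\langle\psi\rangle\ge1/(6b)$.

*Second bound.* Write $\sigma=yu+\sqrt{1-|y|^2}\,\sigma'$ with $\sigma'\perp u$. The sub-mean value inequality in $y$ and the radial condition show that the average of $e^{H(\sigma)}$ over the phase of $y$ is at least $(1-2bd|y|^2)e^{H(\sigma')}$. For $|y|^2>3/4$ this is trivial.

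Under the weight $e^{-\Lambda d|y|^2}d\sigma$, the mean of $d|y|^2$ is at most $1/\Lambda$. Thus $G_\Lambda\ge(1-2b/\Lambda)G$. Equality of the two means gives the bound.

*Third bound.* Regard $\ln G$ as a function on complex projective space, whose Laplacian $\mathcal L$ has spectral gap $4d$. Let $\langle\cdot\rangle_u$ be the weighted average over the sphere of $u^\perp$, and let $\partial_u$ be the complex derivative along $u$. A rotation by $\theta$ in the plane of $u$ and a unit vector $v\perp u$ sends $\sigma\in u^\perp$ to

$$\sigma+\theta(v^H\sigma)u-\tfrac12\theta^2(v^H\sigma)v+\mathcal O(\theta^3).$$

Summing over a real orthonormal basis of $u^\perp$ gives

$$|\nabla\ln G|^2=4|\langle\sigma\,\partial_uH\rangle_u|^2,$$

$$\mathcal L\ln G=\big\langle4\partial_u\bar\partial_uH-2\partial_{\rm rad}H+4|\partial_uH|^2\big\rangle_u-|\nabla\ln G|^2 .$$

The restriction of $H$ to $u^\perp$ is $2b$-regular. The first bound and Cauchy–Schwarz give $|\nabla\ln G|^2\le(1-\frac1{12b})\,4\langle|\partial_uH|^2\rangle_u$. Hence

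$$\mathcal L\ln G\ge-6bd+|\nabla\ln G|^2/(12b).$$

Integrating over $u$ and using the spectral gap yields $\mathsf{Var}_u\ln G\le18b^2$.

For $\Lambda=16b$ we have $G_\Lambda\le Cb$ and $\mathsf E_u|G-G_\Lambda|\le1/4$. So $G\ge1/2$ with probability at least $1/(Cb)$. Chebyshev's and Jensen's inequalities now give $-Cb^{3/2}\le\mathsf E_u\ln G\le0$. ∎

Since $|\langle\sigma\rangle|^2\le\|\langle\sigma\sigma^H\rangle\|$, the overlap sequence satisfies

$$\Delta_k^{-1}\le6\,\tilde{\mathsf E}[b\mid\mathcal G]. \tag{12}$$

**Lemma 7.** For $\varepsilon>0$ and $B_0<\infty$ there is a constant $C_0$, independent of $k$ and $n$, such that $B\le B_0$ implies

$$|\Phi_d(P)-\Phi_{d-1}(P)-\mathsf ES(q)|\le\varepsilon+C_0(\mathcal R+d^{-1/2}).$$

*Proof.* Let $\mathcal T'$ be the nested functional built from the tilted conditional expectations, with $u$ added to $\omega_0$. The system restricted to $u^\perp$ has the law of the system in dimension $d-1$. Thus

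$$\Phi_{d-1}(P)-\Phi_d(P)=\mathcal T'\ln G .$$

By (4) and (5), the derivative of $\mathcal T'\ln G$ in a direction $X$ is $\tilde{\mathsf E}[X\exp(-\frac1k\sum_{j<k}Y_j')]$, where the $Y_j'$ are the functions in its recursion. Jensen's inequality gives $\tilde{\mathsf E}\exp(-\frac1k\sum Y_j')\le\tilde{\mathsf E}G^{-1}$. Integrating, we obtain for $\tau\le1/4$

$$0\le\mathcal T'\ln(G+\tau)-\mathcal T'\ln G\le\tilde{\mathsf E}\ln\Big(1+\frac\tau G\Big)\le\sqrt\tau+\frac{2\tilde{\mathsf E}(\ln G)^2}{\ln(1/\tau)}. \tag{13}$$

On the segment from $G+\tau$ to $G_\Lambda+\tau$, all $Y_j'$ are at least $\ln\tau$. Hence

$$|\mathcal T'\ln(G+\tau)-\mathcal T'\ln(G_\Lambda+\tau)|\le\tau^{-1}\tilde{\mathsf E}|G-G_\Lambda|. \tag{14}$$

Put $\psi(y)=(1+\Lambda)e^{-\Lambda|y|^2}$. At a cost $C_{\Lambda,\tau}d^{-1/2}$ we may replace $G_\Lambda$ by $\langle\psi(g^H\sigma)\rangle$, where $g$ is a standard Gaussian vector with direction $u$. Add a scalar Gaussian $z_j$ to block $j$ and interpolate with

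$$y_t=\sqrt t\,g^H\sigma+\sqrt{1-t}\sum_{j=1}^k\sqrt{\Delta_j}z_j,\qquad \Psi=\ln(\psi+\tau).$$

The variance of $y_t$ is constant. For two copies that split after block $j$, the covariance is $t\sigma'^H\sigma+(1-t)q_j$. Gaussian integration by parts gives

$$\frac d{dt}\mathcal T'\Psi(y_t)=-\frac2k\sum_{j=0}^{k-1}\tilde{\mathsf E}_t^{(j)}\Re\big[(\sigma'^H\sigma-q_j)\,\partial\Psi(y_t)\,\bar\partial\Psi(y_t')\big].$$

The function $\Psi$ and its gradient are bounded. By telescoping as in (4), the additional tilt in $\tilde{\mathsf E}^{(j)}_t$ has density at most $C_{\Lambda,\tau}$. Therefore

$$|\mathcal T'\Psi(y_1)-\mathsf EV_q(\Psi)|\le C_{\Lambda,\tau}\mathcal R .$$

Since $\mathsf E\psi(y+\sqrt{\Delta_k}z_k)\ge e^{-|y|^2/\Delta_k}$, the argument for (13) bounds $V_q(\Psi)-V_q(\ln\psi)$ by $\sqrt\tau+C\Delta_k^{-2}/\ln(1/\tau)$. Successive Gaussian integrations give

$$V_q(\ln\psi)=\ln(1+\Lambda)-\int_0^1\frac{dt}{\ell(t)+1/\Lambda}=-S(q)+\mathcal O(\Lambda^{-1}\Delta_k^{-2}).$$

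By (11), (12) and Lemma 6, these two errors and those in (13) and (14) total at most $\varepsilon$ if we choose first $\tau$ small and then $\Lambda$ large. ∎

### E. Evaluating the Model with Many Relays

**Lemma 8.** Fix $k$ and a large integer $L$, and let $K'=LK$. Let $q=q^{(n)}\in\mathcal Q_k$ be deterministic with $\Delta_k$ bounded below, and let $P=R^2p(q)$.

(a) For a Lipschitz potential and $R^2=K'-K$,
$$\Phi_{K'}(P)\le K'S(q)+P\cdot T(q)+V_q(U)+Cn^2/\sqrt L+o(n^2).$$

(b) Let $U$ be a Schur potential with $U\ge u_n$ on a fixed $W_2$-neighborhood of $\mu$. Let $R^2=K'-N+n^2\int t^2d\mu$, and suppose that $q^{(n)}$ has a strictly increasing limit $q^\infty$. Then
$$\Phi_{K'}(P)\ge K'S(q)+P\cdot T(q)+u_n-n^2\mathcal J_{q^\infty}(\mu)-Cn^2/L-o(n^2).$$

*Proof.* Split $s\in\mathbb C^{K'}$ as $(s_1,s_2)$ with $s_1\in\mathbb C^N$. Let $\Phi^\circ(U)$ be the free energy with $U(R\sigma_1)$ in place of $U(A\sigma)$. Apply Lemma 1(c) to

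$$U^\delta(s)=U(s_1)+\ln1\{||s|^2-R^2|\le\delta n^2\}.$$

In polar coordinates with $t=|s|^2$, the measure $ds/\pi^{K'}$ becomes $t^{K'-1}dt\,d\sigma/(K'-1)!$. Replacing $s$ by $R\sigma$ on the shell costs $\mathcal O(\delta n^2)$, with a constant that may depend on $L$ and $\Delta_k$. For $U$ this follows from homogeneity or the Lipschitz bound, and for the field from (5) and (6). Stirling's formula and Lemma 1(b) give

$$\Phi^\circ(U)=K'S(q)+P\cdot T(q)+V_q(U^\delta)+\Big[R^2-K'-K'\ln\frac{R^2}{K'}\Big]+\mathcal O(\delta n^2)+o(n^2). \tag{15}$$

The bracket lies in $[0,Cn^2/L]$. By unitary invariance we may take $A\sigma=\sqrt{K'}\,\Theta\sigma_1$, where $\Theta=(AA^H/K')^{1/2}$.

(a) With probability tending to one, $\|\Theta-I\|\le C/\sqrt L$. On this event $U(A\sigma)\le U'(R\sigma_1)$, where $U'(x)=U(x)+Cn|x|/\sqrt L$. The complementary event contributes $o(n^2)$, because $|U|\le Cn^2$. By (5) and (6), $V_q(U')\le V_q(U)+Cn^2/\sqrt L$. Apply (15) to $U'$, drop the indicator and let $\delta\to0$.

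(b) Write $\Theta x=cx+x^\perp$ with $x^\perp\perp x$. Given $c$, the law of $x^\perp$ is invariant under phase rotations. Since $U$ is psh and $e^U$ is homogeneous,

$$\mathsf EU(\Theta x)\ge U(x)+2|\lambda|\,\mathsf E\ln c\ge U(x)+\frac{2|\lambda|}N\mathsf E\ln\det\Theta\ge U(x)-\frac{Cn^2}L .$$

Convexity of $\mathcal T$ and homogeneity give $\Phi_{K'}(P)\ge\Phi^\circ(U)-Cn^2/L$.

For small $\delta'$, the shell contains the product of the sets $\{W_2(\mu_{s_1},\mu)<\delta'\}$ and $\{||s_2|^2-(K'-N)|\le\delta n^2/2\}$. The functional $V_q$ is additive over the two factors. The second set has Gaussian probability tending to one, and it contributes at least $k$ times the logarithm of that probability. The first contributes at least $u_n-n^2\mathcal J_{q^\infty}(\mu)-o(n^2)$ by Lemma 2(b). Let $\delta\to0$ in (15). ∎

### F. Proving Achievability

Fix $\mu$ with $\Sigma_\kappa(\mu)>-\infty$, a positive integer $\beta$ and a small $c>0$. Put $\nu=\beta n$.

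Let $Q$ be the quantile function of $\mu$, extended by $0$ to nonpositive arguments. Form the reference singular values $(Q(i/n-c)-c)_+$ for $i=1,\dots,n$. Let $e^U$ be the largest term of (7) at this spectrum. All spectra in a sufficiently small neighborhood of $\mu$ dominate the reference. By monotonicity of $s_\lambda$, they satisfy

$$U\ge u_n:=\beta n^2\big(F(\mu)-o_c(1)\big)-o(n^2),$$

where $o_c(1)\to0$ as $c\to0$. Moreover $U\le\nu f$ everywhere.

Fix $L$, and for now let $k$ be arbitrary. Start from $P_j^K=K/(kL)$ for all $j$. For $d=K+1,\dots,K'$, let $q^d$ be the overlap sequence in dimension $d$ with field $P^{d-1}$, and set

$$P^d=P^{d-1}+p(q^d).$$

By Lemma 1(b), (11) and (12), we have $\sum p_j(q^d)\le CB^2$ and $\sum\zeta_jp_j(q^d)\le CB$. So $B^2$ grows by at most a factor $1+C/d$ at each step. Thus $B\le B_0:=CL^C$ along the whole path, whatever the value of $k$.

Take $\varepsilon=L^{-2}$ in Lemma 7, and now choose $k$ with $4C_0/\sqrt k\le\varepsilon$. Lemma 4 holds for every field, and hence for the adaptively chosen ones. Lemma 5 therefore gives $\mathcal R\le4/\sqrt k+o(1)$ uniformly along the path.

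By Lemma 4 and (5), the second derivatives of $\Phi_d$ in the amplitudes $\sqrt{P_j}$ are bounded. Each amplitude changes by $o(1)$ in one step. Equation (9) and Lemma 7 give

$$\Phi_d(P^d)-\Phi_{d-1}(P^{d-1})\le S(q^d)+p(q^d)\cdot T(q^d)+2\varepsilon+o(1). \tag{16}$$

Choose $\bar q$ with $P^{K'}=R^2p(\bar q)$, where $R$ is as in Lemma 8(b). The entries of $p(\bar q)$ are bounded above and away from zero. By Lemma 1(b), so are the increments of $\bar q$. Every subsequence therefore has a further subsequence on which $\bar q$ converges to a strictly increasing $q^\infty$.

By Lemma 1(a), replacing $S(q^d)$ and $T(q^d)$ by $S(\bar q)$ and $T(\bar q)$ can only increase the right side of (16). Summing over $d$ and using (9) for the initial field,

$$\Phi_{K'}(P^{K'})-\Phi_K(0)\le(K'-K)S(\bar q)+P^{K'}\cdot T(\bar q)+Cn^2/L+o(n^2).$$

Together with Lemma 8(b), this gives

$$\Phi_K(0)\ge u_n+KS(\bar q)-n^2\mathcal J_{q^\infty}(\mu)-Cn^2/L-o(n^2)\ge u_n+n^2\Sigma_\kappa(\mu)-Cn^2/L-o(n^2).$$

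We have $\Phi_K(0)\le\nu\,\mathsf E\max f(A\sigma)$. Letting $n\to\infty$, then $L\to\infty$ and then $c\to0$, we obtain

$$\liminf\frac1n\mathsf E\max f(A\sigma)\ge F(\mu)+\frac{\Sigma_\kappa(\mu)}\beta .$$

Let $\beta\to\infty$ and take the supremum over $\mu$. This proves the lower bound in (3).

### G. Proving the Converse

We first show that every Lipschitz potential and every fixed $q^*$ satisfy

$$\Phi_K(0)\le KS(q^*)+V_{q^*}(U)+o(n^2). \tag{17}$$

Replacing $k$ by a multiple $lk$, and $q_i^*$ by $q^*_{\lfloor i/l\rfloor}$, changes none of $S$, $V_{q^*}$, $\sum p_j$ and $\sum\zeta_jp_j$. So after fixing $L$ and $\varepsilon=L^{-2}$, we may again assume $4C_0/\sqrt k\le\varepsilon$.

Follow the path $P^d=K\xi+(d-K)p(q^*)$, where the $\xi_j$ are independent and uniform on $[1/(kL),2/(kL)]$. The quantity $B$ stays bounded independently of $k$. With $a_j=\sqrt{P_j}$, equations (5) and (9) give

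$$0\le\partial_{a_j}\Phi_d\le2a_j,\qquad \partial^2_{a_j}\Phi_d\ge\tfrac4k\,\tilde{\mathsf E}\,\mathsf{Var}(h_j\mid A).$$

Integration over $\xi_j$ shows that the conditional variance is $\mathcal O(1)$ on average. By Lemma 5, $\mathsf E_\xi\mathcal R\le4/\sqrt k+o(1)$.

Now use convexity in the amplitudes, (9), Lemma 7 and Lemma 1(a):

$$\mathsf E_\xi\big[\Phi_d(P^d)-\Phi_{d-1}(P^{d-1})\big]\ge S(q^*)+p(q^*)\cdot T(q^*)-2\varepsilon-o(1).$$

Sum over $d$ and remove $K\xi$ at both ends, which costs $\mathcal O(n^2/L)$ by (9). Lemma 8(a) and $L\to\infty$ give (17).

Fix $\delta>0$. With probability tending to one, $\|A\|\le C_1n$. Consider

$$\mathcal K=\Big\{\mu:\ \int t^2d\mu\le C_1^2,\ F(\mu)\ge\mathcal C(\kappa)+\delta\Big\}.$$

This set is $W_1$-compact, and $\Sigma_\kappa=-\infty$ on it. Given $M$ and $\mu\in\mathcal K$, Lemma 2(a) provides $q^*$ and $\Lambda$ such that $KS(q^*)+V_{q^*}(U_\Lambda)\le-Mn^2$ for large $n$.

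A quadratic sup-convolution followed by Gaussian smoothing turns $U_\Lambda$ into a Lipschitz potential that differs from it by at most $n^2$. By (17),

$$\mathsf E\ln\int e^{U_\Lambda(A\sigma)}d\sigma\le(2-M)n^2+o(n^2).$$

This logarithm is $\Lambda n$-Lipschitz in $A$, so its fluctuations are $\mathcal O(n)$. With probability tending to one, the set $\{\sigma:W_1(\mu_{A\sigma},\mu)<1/\Lambda\}$ therefore has measure at most $e^{(4-M)n^2}$. Finitely many such balls cover $\mathcal K$. Hence, with probability tending to one,

$$\int1\{f(A\sigma)\ge n(\mathcal C(\kappa)+\delta)\}\,d\sigma\le e^{(5-M)n^2}.$$

The map $\sigma\mapsto f(A\sigma)$ is $\sqrt\gamma\|A\|$-Lipschitz. If its maximum exceeded $n(\mathcal C(\kappa)+2\delta)$, the set above would contain a cap of fixed radius. Such a cap has measure at least $e^{-C_\delta n^2}$, which is impossible for large $M$.

Finally, $n^{-1}\max f\le\ln(1+\gamma\|A\|^2/n^2)$ is uniformly integrable. The upper bound in (3) follows, and Theorem 1 is proved. ∎

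## VI. Comparison with Known Limits

The Gaussian model of Lemma 3 shows how (3) connects the two regimes studied earlier.

For small $\kappa$, let $\mathcal C_0$ be the value of $F$ at the Marčenko–Pastur singular value law. This is the limiting rate per antenna with fixed equal gains, the setting of [1]. Gaussian concentration and a union bound over an $\varepsilon$-net give

$$0\le\mathcal C(\kappa)-\mathcal C_0\le C\big(\varepsilon+\sqrt{\kappa\ln(3/\varepsilon)}\big).$$

So $\mathcal C(\kappa)\to\mathcal C_0$ as $\kappa\to0$.

For $\kappa>r$, the image of the unit ball under $A$ is an ellipsoid with semiaxes between $n(\sqrt\kappa-\sqrt r-o(1))$ and $n(\sqrt\kappa+\sqrt r+o(1))$. Hence

$$\ln\big(1+\gamma(\sqrt\kappa-\sqrt r)^2\big)\le\mathcal C(\kappa)\le\ln\big(1+\gamma(\sqrt\kappa+\sqrt r)^2\big).$$

For large $\kappa$ the rate is thus about $n\ln(\gamma K/n^2)$, in agreement with the $n\ln K$ law of [5].

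## VII. Conclusion

We have evaluated the globally optimal gain allocation for distributed AF relays to first order, at every SNR and on the critical scale $K\asymp n^2$. The answer is variational rather than in closed form, and the proof gives no efficient algorithm for finding the gains.

Lemma 4 uses the full unitary symmetry of both arrays and of the power constraint. Correlated fading and phase-only gains therefore remain open. For phase-only gains, (3) is an upper bound.

## Appendix A. Large Deviations of the Singular Values

We use two known results.

First, the limit (2) exists for bounded spectra whose limiting laws have bounded densities [18]. At finite $n$, the expression in (2) is $W_2$-Lipschitz in each argument on sets of bounded second moment. The limit therefore exists on all of $\mathcal P$ and is continuous in $(\Delta,\mu,\mu')$.

Second, the Coulomb gas estimates [22] describe volumes under $dx/\pi^N$. The matrices with $\mu_x$ in any $W_2$-neighborhood of $\mu$ have volume at least $e^{n^2(\chi(\mu)-o(1))}$. The matching upper bound holds for shrinking weak neighborhoods under a bound on the second moment. Under such a bound, $\chi$ is weakly upper semicontinuous.

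The probability that $x+\sqrt\Delta z$ has its spectrum in a set $O$ is

$$\Delta^{-N}\int_{\mu_{x'}\in O}\iint e^{-|x-Ux'V|^2/\Delta}\,dU\,dV\,\frac{dx'}{\pi^N}. \tag{18}$$

*Proof of Lemma 2(b).* Fix a chain $\mu_0,\dots,\mu_k$ of finite cost. Start within $W_2$-distance $\delta'$ of $\mu_{j-1}$. By (18), the probability of landing within $\delta'$ of $\mu_j$ is at least

$$\exp\big(-n^2[J_{\Delta_j}(\mu_{j-1},\mu_j)+\mathcal O(\delta')+o(1)]\big).$$

Insert this into the recursion for $V_q$ and let $\delta'\to0$. The estimate also shows that $J_\Delta\ge0$. ∎

*Proof of Lemma 2(a).* Truncating singular values at a fixed level is a contraction in the Frobenius norm, and it commutes with the unitary action. Hence $D_\Delta$ is the supremum of its values at truncated laws, and it is jointly weakly lower semicontinuous. For the same reason, $D_\Delta$ bounds the lower limit in (2) from below even when the spectra converge only weakly.

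So (18) gives the local upper bound with rate $J_\Delta$ on sets of bounded second moment. These sets are compact. The probability of leaving a large one decays at an arbitrarily large rate on the scale $n^2$.

Cover such a set by finitely many neighborhoods and argue backwards in $j$. Whenever $\mu_x\to\mu'$ with bounded second moments, we obtain $\limsup n^{-2}Y_j(x)\le\phi_j(\mu')$, where

$$\phi_k=-\Lambda\min(W_1(\cdot,\mu),1),\qquad \phi_{j-1}(\mu')=\sup_{\mu''}\big[\phi_j(\mu'')-J_{\Delta_j}(\mu',\mu'')/\zeta_j\big].$$

Write $m_2$ for the second moment. We have $D_\Delta(\mu',\mu'')\ge\big(\sqrt{m_2(\mu')}-\sqrt{m_2(\mu'')}\big)^2/\Delta$ and $\chi\le C+r\ln m_2$. Chains of bounded cost therefore lie in a compact set. Lower semicontinuity gives $\phi_0(\delta_0)\to-\mathcal J_q(\mu)$ as $\Lambda\to\infty$. ∎

## Appendix B. Gaussian Equivalence

We prove Lemma 3. Let $a_i$ be the columns of $H_2$ and $b_i^T$ the rows of $H_1$. Then

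$$x(\sigma):=ZH_1=\sum_i\sigma_ia_ib_i^T .$$

Since $Q\mapsto\ln\det(I+Q)$ is $1$-Lipschitz in trace norm on positive matrices,

$$|I(\sigma)-f(x(\sigma))|\le C\,{\rm Tr}|ZZ^H-I|+o(n). \tag{19}$$

*Continuity and concentration.* For $\mathcal O(n^2)$ independent products of two uniform unit vectors, each of dimension of order $n$, the sum of the projectors has bounded expected norm [23]. Hence

$$\mathsf E\max_{|\sigma|=1}|x(\sigma)|^2\le Cn^2 .$$

The gradient of $Y\mapsto\ln\det(I+YY^H)$ has operator norm at most $1$. It follows that $I(\sigma)$ is Lipschitz in $\sigma$, with a constant of mean $\mathcal O(n)$.

Consider the convex set on which all $|a_i|^2,|b_i|^2\le2m$. Its probability is at least $1-e^{-cn}$. On it, for bounded $|\sigma|$, the matrices $Z$ and $x(\sigma)/\sqrt n$ are $C$-Lipschitz functions of $(H_1,H_2)$ in trace norm. So every maximum of the $I(\sigma)$ agrees on this set with a $C$-Lipschitz function of Gaussian variables. All moments grow at most polynomially in $n$, so the exceptional set is negligible. This gives Gaussian concentration on the set, and $\mathsf{Var}[I^\star]=\mathcal O(1)$.

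*Gains of bounded amplitude.* Let $\mathcal N$ be a set of $e^{\mathcal O(K)}$ vectors with $\max|\sigma_i|\le D/\sqrt K$, where $D$ is fixed. We have

$$\mathsf E\big|ZZ^H-|\sigma|^2I\big|^2=n_{\rm d}^2\sum|\sigma_i|^4. \tag{20}$$

The vector of singular values of $Z$ is $(D/\sqrt K)$-Lipschitz in $H_2$. A union bound therefore gives

$$\mathsf E\max_{\mathcal N}{\rm Tr}\big|ZZ^H-|\sigma|^2I\big|=o(n). \tag{21}$$

We now replace the matrices $a_ib_i^T$ one at a time by standard Gaussian matrices in

$$\mathsf E\ln\sum_{\sigma\in\mathcal N}e^{\beta nf(x_0+x(\sigma))},$$

where $x_0$ is any independent offset. Let $\langle\cdot\rangle$ be the Gibbs average with term $i$ deleted. Inserting a matrix $E$ of either kind adds $\ln\langle e^{X_\sigma+c_\sigma+R_\sigma}\rangle$. Taylor expansion gives the three terms as follows.

- The linear term is $X_\sigma=2\Re\,{\rm Tr}(M_\sigma E)/\sqrt n$ with $\|M_\sigma\|\le C$.
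- The constant $c_\sigma$ is the mean of the quadratic term. It is bounded and is the same for both kinds of $E$.
- The remainder satisfies $|R_\sigma|\le C(1+|E|^2/n^2)$ and $\mathsf ER_\sigma^2\le C/n$. Indeed, the quadratic term consists of $n^{-2}{\rm Tr}(M_1EM_2E^H)$ and $n^{-2}\Re\,{\rm Tr}(M_3E)^2$ with bounded matrices, and these have variance $\mathcal O(1/n)$. The cubic remainder is $\mathcal O(n^{-7/2}|E|^3)$.

For bounded $M$, the expectation of $\exp(2\Re\,{\rm Tr}(ME)/\sqrt n)$ is $\det(I-MM^H/n)^{-1}$ in the rank-one case. In the Gaussian case it is $e^{|M|^2/n}$. The ratio is $1+\mathcal O(1/n)$. Thus the $X_\sigma$ have bounded exponential moments, and their finite-dimensional laws agree asymptotically and uniformly in the two cases.

The average $\langle e^{X+c}\rangle$ is within $C/\sqrt l$ in $L^2$ of an empirical mean over $l$ Gibbs samples, and its logarithm is uniformly integrable. Hence $\mathsf E\ln\langle e^{X+c}\rangle$ differs by $o(1)$ between the two cases.

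On $\{|E|^2\le Cn^2\}$, omitting $R$ costs at most $C\,\mathsf E\langle|R|e^{X-\langle X\rangle}\rangle=o(1)$. Off this event, the uniform bound on $R$ gives $o(1)$ as well. The $K$ replacements therefore cost $o(n^2)$ in total. Divide by $\beta n$ and let $\beta\to\infty$ after $n\to\infty$:

$$\mathsf E\max_{\mathcal N}f(x_0+x(\sigma))=\mathsf E\max_{\mathcal N}f(x_0+A\sigma)+o(n). \tag{22}$$

*Lower bound on $\mathsf E[I^\star]$.* A maximizer of $f(A\sigma)$ can be chosen to be uniform on the sphere. For large $D$, with probability tending to one it lies within $\varepsilon$ of a unit vector of amplitude at most $D/\sqrt K$. Such vectors satisfy (1) for large $n$. Apply (19), (21) and (22) to an $\varepsilon$-net of them, and let $\varepsilon\to0$.

*Upper bound on $\mathsf E[I^\star]$.* Split an admissible $\sigma$ as $\sigma'+\sigma''$, where $\sigma''$ holds the entries larger than $D/\sqrt K$. There are at most $K/D^2$ of these. Take $\varepsilon$-nets for both parts, preserving the supports and amplitude bounds.

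The number of choices for $\sigma''$ and its support is $\exp(\mathcal O(KD^{-2}\ln(D/\varepsilon)))$. By concentration we may fix one choice, at a cost $\mathcal O\big(nD^{-1}\sqrt{\ln(D/\varepsilon)}\big)$.

Put $Z''=H_2\,{\rm diag}(\sigma'')$. By (1) and (20),

$$\mathsf E\,{\rm Tr}\big|Z''Z''^H-|\sigma''|^2I\big|=\mathcal O\big(\sqrt{n\Gamma_n}\big)=o(n).$$

We can write $x(\sigma'')=(Z''Z''^H)^{1/2}E$ with an independent standard Gaussian matrix $E$. So $x(\sigma'')$ is within $o(n)$ in $L^2$ of $|\sigma''|E$, which has the law of $A\sigma''$.

Apply (19), (21) and (22) to the net of $\sigma'$, with this offset. The result is

$$\mathsf E[I^\star]\le\mathsf E\max_{|\sigma|=1}f(A\sigma)+Cn\big(\varepsilon+D^{-1}\sqrt{\ln(D/\varepsilon)}\big)+o(n).$$

Let $D\to\infty$ and then $\varepsilon\to0$. ∎
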